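# Boundaries of hyperbolic digraphs and semigroups without boundedness assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamann constructed a quasi-isometry invariant boundary for directed hyperbolic spaces satisfying two boundedness conditions. We remove both conditions, so that every finitely generated hyperbolic semigroup has a boundary. For monoids we show that the forward boundary is a compact space with a symmetric visual metric. The main step is a Morse lemma for arbitrary directed hyperbolic spaces. It also answers the question of Gray and Kambites whether hyperbolicity of a monoid is independent of the generating set. Finally, we answer two questions of Hamann on boundaries of cancellative semigroups.

## 1. Definitions and results

### Definitions

A *semimetric* on $X$ is a map $d:X\times X\to[0,\infty]$ that satisfies the triangle inequality and vanishes exactly on the diagonal. A *pseudo-semimetric* may also vanish elsewhere. We say that $x$ *reaches* $y$ if $d(x,y)<\infty$. A *root* is a point that reaches every point. Put
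$$B_r^+(U)=\{v: d(u,v)\le r\text{ for some }u\in U\},\qquad B_r^-(U)=\{v: d(v,u)\le r\text{ for some }u\in U\}.$$

Let $\mathbb T$ be $\mathbb Z$ or $\mathbb R$. A *geodesic* of length $\ell\in\mathbb T$ is a map $P:[0,\ell]\cap\mathbb T\to X$ with $d(P(s),P(t))=t-s$ for $s\le t$. A *space* is a semimetric space with a geodesic from $x$ to $y$ whenever $x$ reaches $y$. For $\mathbb T=\mathbb Z$, spaces are the vertex sets of digraphs. A finitely generated semigroup is a space via its right Cayley digraph.

Following Gray and Kambites [GK], a space is *$\delta$-hyperbolic* if all geodesics $P:x\to y$, $Q:y\to z$, $R:x\to z$ satisfy

- (T1) $R\subseteq B^+_\delta(P)\cup B^-_\delta(Q)$,
- (T2) $P\subseteq B^+_\delta(R)\cup B^-_\delta(Q)$,
- (T3) $Q\subseteq B^+_\delta(P)\cup B^-_\delta(R)$.

We call this configuration a *triangle* $(x,y,z)$. We always take $\delta$ to be a positive integer. Reversing $d$ preserves hyperbolicity, so every statement has a *dual*.

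Let $\lambda\ge1$. A *quasi-isometric embedding* $f:X\to Y$ with constant $\lambda$ satisfies
$$d(x,x')/\lambda-\lambda\le d(fx,fx')\le\lambda d(x,x')+\lambda.$$
It is a *quasi-isometry* if moreover each $y\in Y$ has an $x$ with $d(fx,y),d(y,fx)\le\lambda$. Choosing such an $x=g(y)$ gives a quasi-inverse $g$.

A *$\lambda$-quasi-geodesic* is a finite or infinite sequence $\gamma_0,\gamma_1,\dots$ with $d(\gamma_i,\gamma_{i+1})\le\lambda$ and $d(\gamma_i,\gamma_j)\ge(j-i)/\lambda-\lambda$ for $i\le j$. A *quasi-ray* is an infinite quasi-geodesic with $d(x,\gamma_i)\to\infty$ for every $x$. A *quasi-anti-ray* is a quasi-ray for the reversed distance. For quasi-rays or quasi-anti-rays $\alpha,\beta$, write
$$\alpha\le\beta\quad\Longleftrightarrow\quad\liminf_{i,j\to\infty}d(\alpha_i,\beta_j)<\infty .$$

### Previous results

The best results I know of are due to Hamann. They assume:

- (B1) Finite distances between points of $B_r^+(x)$ are bounded by a function of $r$.
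- (B2) The same holds for $B_r^-(x)$.

Under both conditions, [H1] proves the Morse lemma and the quasi-isometry invariance of hyperbolicity. Gray and Kambites [GK] had asked whether hyperbolicity of a monoid is independent of the finite generating set, and [H1] answers this in the right cancellative case.

Under the same conditions, [H2] constructs a quasi-isometry invariant boundary (Proposition 5.1 and Theorem 5.4). This boundary refines the ends of locally finite digraphs (Proposition 6.3), and it has a visual pseudo-semimetric if the space is finitely based (Theorem 8.2). Using [CGKMR], Corollary 11.2 of [H2] shows that a finitely generated cancellative hyperbolic semigroup with $T_1$ boundary has $0$, $1$, $2$ or infinitely many boundary points. The sequel [H3] has related counts for limit sets in digraphs of bounded in- and out-degree.

The conditions exclude simple examples. Every infinite finitely generated monoid with a zero violates (B2), and so does $\langle a,b\mid ab=b\rangle$.

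### New results

A point $v$ is *$\kappa$-sandwiched* by a sequence or geodesic if the latter has points $v^-,v^+$, in this order and possibly equal, with $d(v^-,v)\le\kappa$ and $d(v,v^+)\le\kappa$.

**Theorem A.**

1. For all $\delta,\lambda$ there is $\kappa$ with the following property. If a $\lambda$-quasi-geodesic and a geodesic in a $\delta$-hyperbolic space have the same first and last points, then every point of either is $\kappa$-sandwiched by the other.
2. A space that embeds quasi-isometrically in a hyperbolic space is hyperbolic. In particular, hyperbolicity of a finitely generated semigroup or monoid does not depend on the finite generating set.

**Theorem B (main theorem).** Let $X$ be any hyperbolic space.

1. The relation $\le$ is a quasi-order. Its equivalence classes form a poset $\partial X$. The classes containing quasi-rays form an antichain $\partial^+X$, and those containing quasi-anti-rays form an antichain $\partial^-X$. Quasi-isometries induce order isomorphisms that respect $\partial^\pm$. Under (B1) and (B2), $\partial X$ is Hamann's quasi-geodesic boundary.
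2. Every nonempty base set $O\subseteq X$ gives a visual pseudo-semimetric $d_O$ on $X\cup\partial X$, in the sense of (3) below. A quasi-isometry $f:X\to Y$ induces a bi-Hölder map $(\partial X,d_O)\to(\partial Y,d_{f(O)})$.
3. If $X$ is a digraph with finite out-degrees, every point of $\partial^+X$ contains a geodesic ray. Taking the end of this ray is a well-defined surjection onto the ends that contain rays. The dual statement also holds. If $X$ is locally finite, these maps form an order-preserving surjection from $\partial X$ onto all ends.
4. If $X$ has a root, then $\partial^+X$ carries a visual **metric**: it is symmetric, finite and separates points. Quasi-isometries and changes of root induce bi-Hölder homeomorphisms. If $X$ is a rooted digraph with finite out-degrees, for instance a finitely generated monoid, then $\partial^+X$ is compact.

Parts 1–3 remove (B1) and (B2) from the results of [H2] listed above. Part 4 is new even under those conditions. For example, no far vertex of a ray in a free monoid of rank two reaches far vertices of an inequivalent ray, but the metric in part 4 recovers the usual Cantor set.

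**Theorem C.** A finitely generated left cancellative hyperbolic semigroup $S$ has $0$, $1$, $2$ or infinitely many boundary points. If it has two, then $S\cong G\times E$, where $G$ is an infinite virtually cyclic group and $E$ is a finite right zero semigroup.

Hamann asked whether the $T_1$ hypothesis in his Corollary 11.2 is necessary. Theorem C removes it, and removes right cancellativity as well. The $T_1$ hypothesis can indeed fail, as the following answer to [H2, Problem 11.3] shows.

**Theorem D.** The monoid $\langle a,b,c\mid abc=b\rangle$ is cancellative and hyperbolic, and its boundary has two distinct points at distance zero in Hamann's pseudo-semimetric.

## 2. Triangles

From now on $X$ is $\delta$-hyperbolic, unless stated otherwise. Put
$$K=4\delta+1,\qquad \Delta=12\delta+4,$$
and fix $\varepsilon>0$ with $e^{\varepsilon\Delta}\le\sqrt2$. When a base point $o$ is given, $|v|=d(o,v)$ is the *height* of $v$.

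The first lemma is our substitute for (B1) and (B2).

**Lemma 1.** Let $P,Q$ be geodesics starting at $o$.

(a) If $k\ge\delta$ and $d(P(s),Q(k))\le\delta$, then $s\ge k-\delta$ and $d(P(k-\delta),Q(k))\le K$.

(b) If $d(P(i),Q(j))\le M$, then every $k\in\mathbb T$ with $\delta\le k<j-M-\delta$ satisfies $k<i$ and
$$d(P(k-\delta),Q(k))\le K,\qquad d(Q(k-\delta),P(k))\le K.\tag{1}$$

*Proof.* (a) The triangle inequality gives $k\le s+\delta$. If $s\le k+\delta+1$, the required distance is at most $3\delta+1$.

Otherwise apply (T2) to a triangle $(o,P(s),Q(k))$ with two sides along $P$ and $Q$. The point $P(k+\delta+1)$ is too high to lie in $B^+_\delta(Q[0,k])$. So it has distance at most $\delta$ to the side $P(s)\to Q(k)$, and hence at most $2\delta$ to $Q(k)$. The required distance is then at most $(2\delta+1)+2\delta=K$.

(b) Since $j\le i+M$, we have $k<i$. Let $W$ be a geodesic from $P(i)$ to $Q(j)$. Points of $B^-_\delta(W)$ have height at least $j-M-\delta>k$. Thus (T1) gives $Q(k)\in B^+_\delta(P)$ and (T2) gives $P(k)\in B^+_\delta(Q)$. Now apply (a) twice. ∎

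**Lemma 2.** Let $U$ be a geodesic, let $V$ be a geodesic starting or ending at $U(0)$, and let $M\ge0$ be an integer. If $U(t)\in B^+_M(V)$, then $U[0,t]\subseteq B^+_{M+2\delta+1}(V)$.

*Proof.* Take a geodesic $W$ of length at most $M$ from a point of $V$ to $U(t)$. It forms a triangle with $U[0,t]$ and a segment of $V$. By (T1) or (T3), $U[0,t]\subseteq B^+_\delta(V)\cup B^-_\delta(W)$. No $U(s)$ with $s<t-M-\delta$ lies in $B^-_\delta(W)$. Hence for every $s\le t$ the point $U(\max\{0,s-M-\delta-1\})$ lies in $B^+_\delta(V)$. ∎

**Lemma 3.** Let $P:x\to y$, $Q:y\to z$, $R:x\to z$ be geodesics.

(a) There are $a\in P$, $b\in Q$ and points $r^-,w,r^+$, in this order on $R$, with
$$d(r^-,a),\ d(a,w),\ d(w,b),\ d(b,r^+)\le\Delta .$$

(b) $R\subseteq B^+_\Delta(P\cup Q)\cap B^-_\Delta(P\cup Q)$.

*Proof.* Let $\ell$ be the length of $R$. Among the numbers $0,1,\dots,\lfloor\ell\rfloor,\ell$, let $j$ be the last with $R(j)\in B^+_\delta(P)$. Let $j'$ be the next one, or $j'=\ell$ if $j=\ell$. Then $j'\le j+1$, and $R(j')\in B^-_\delta(Q)$ by (T1). Put $w=R(j)$.

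(a) If $j<3\delta+1$, put $r^-=a=x$. Otherwise put $a=P(j-\delta)$ and $r^-=R(j-3\delta-1)$. In both cases
$$d(a,w)\le K,\qquad d(r^-,a)\le K+\delta+1.$$
In the second case these bounds follow from Lemma 1(a) and from Lemma 1(b) with $M=\delta$, $k=j-2\delta-1$. The dual construction at $R(j')$ gives $b$ and $r^+$, with $d(w,b)\le K+1$ and $d(b,r^+)\le K+\delta+1$.

(b) Call $t$ *good* if $R(t)\in B^+_K(P\cup Q)\cap B^-_K(P\cup Q)$. The parameters $0$ and $\ell$ are good. Lemma 1(b), with $k=t$ and $k=t+\delta$, shows that $t$ is good if $\delta\le t<j-3\delta$. Dually, $t$ is good if $j'+3\delta<t\le\ell-\delta$. So every parameter lies between two good parameters at most $8\delta+3$ apart. Finally, $K+8\delta+3=\Delta$. ∎

## 3. A symmetric Gromov product

We use the classical chain lemma, which goes back to Frink [F]; compare [BH, III.H.3.21] and [H2, Theorem 8.2]. It does not need symmetry.

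**Lemma 4.** Suppose $q$ takes values in $[0,\infty]$ and $q(x,z)\le\sqrt2\max\{q(x,y),q(y,z)\}$ for all $x,y,z$. Then $q(x_0,x_n)\le2\sum_{i<n}q(x_i,x_{i+1})$ for $n\ge1$.

*Proof.* Use induction on $n$. We may assume that the sum $\Sigma$ is finite. Let $m\le n-1$ be largest such that the first $m$ terms sum to at most $\Sigma/2$. The terms after the next one also sum to at most $\Sigma/2$. By induction, each of $q(x_0,x_m)$, $q(x_m,x_{m+1})$, $q(x_{m+1},x_n)$ is at most $\Sigma$, where a term belonging to an empty chain is omitted. Apply the hypothesis at most twice. ∎

Let $P,Q$ be geodesics starting at $o$. Define $(P|Q)$ to be the largest real $t\ge0$, not exceeding either length, such that (1) holds for all $k\in\mathbb T$ with $\delta\le k<t$. This product is symmetric. For geodesics starting at $o$ it satisfies:

- **(G1)** If $d(P(i),Q(j))\le M$, then $(P|Q)\ge j-M-\delta$.
- **(G2)** $(P|R)\ge\min\{(P|Q),(Q|R)\}-\Delta$.
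- **(G3)** $e^{-\varepsilon(P_0|P_n)}\le2\sum_{i<n}e^{-\varepsilon(P_i|P_{i+1})}$ for $n\ge1$.

Property (G1) is Lemma 1(b). For (G2), let $m$ be the minimum. We may assume $m>2\delta+1$. Take the integer $k\in[m-1,m)$. Passing through $Q(k-\delta)$ gives $d(P(k-2\delta),R(k))\le2K$. By (G1), $(P|R)\ge k-2K-\delta\ge m-\Delta$. Property (G3) follows from (G2) and Lemma 4.

For each $y$ reached by $o$, fix a geodesic $P_y:o\to y$, and put $(y|z)=(P_y|P_z)$. Two geodesics from $o$ to $y$ have product at least $|y|-\delta$, by (G1). By (G2), other choices therefore change $(y|z)$ by at most $2\Delta+\delta$.

## 4. Proof of Theorem A

**Lemma 5.** There is $C=C(\delta,\lambda)$ with the following property. Let $\gamma_0,\dots,\gamma_n$ be a $\lambda$-quasi-geodesic and $Q:\gamma_0\to\gamma_n$ a geodesic. For every point $Q(m)$ there is an index $u\ge m/\lambda$ with
$$d(Q(m),\gamma_u)\le C\log(m+2).$$

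*Proof.* Take $o=\gamma_0$ and $h=m+A\log(m+2)$, where $A=A(\delta,\lambda)$ is chosen below. If $|\gamma_n|\le h$, then $u=n$ works.

Otherwise let $u$ be least such that $|\gamma_t|>h$ for all $t\ge u$. Then $|\gamma_u|\le h+\lambda$ and $\lambda u\ge|\gamma_u|>m$. Choose geodesics $P_t:o\to\gamma_t$ with $P_n=Q$. For $u<t\le n$, (G1) gives
$$(P_{t-1}|P_t)\ge|\gamma_t|-\lambda-\delta\ge\max\{h,t/\lambda-\lambda\}-\lambda-\delta .$$
By (G3),
$$e^{-\varepsilon(P_u|Q)}\le2e^{\varepsilon(\lambda+\delta)}\sum_{t\ge0}e^{-\varepsilon\max\{h,\,t/\lambda-\lambda\}}\le C'(h+1)e^{-\varepsilon h},$$
where $C'=C'(\delta,\lambda)\ge1$. For the last inequality, at most $\lambda(h+\lambda)+1$ terms equal $e^{-\varepsilon h}$, and the remaining ones form a geometric series. The resulting bound also holds if $u=n$, since $(Q|Q)=|\gamma_n|>h$.

As $h+1\le(A+1)(m+2)$, we obtain
$$(P_u|Q)\ge m+A\log(m+2)-\varepsilon^{-1}\log\big(C'(A+1)(m+2)\big).$$
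Choose $A$ so large that this exceeds $m+\delta$ for all $m\ge0$. Then (1) gives $d(Q(m),P_u(m+\delta))\le K$. Hence $d(Q(m),\gamma_u)\le K+h+\lambda-m$. ∎

**Proof of A(1).** Let $\gamma_0,\dots,\gamma_n$ be the quasi-geodesic and $R$ the geodesic, of length $\ell$. Fix $s$, and apply Lemma 3(a) to a triangle $(\gamma_0,\gamma_s,\gamma_n)$ with third side $R$. Put $m'=d(a,\gamma_s)$ and $m=d(\gamma_s,b)$.

Apply Lemma 5 to $\gamma_s,\dots,\gamma_n$ and its dual to $\gamma_0,\dots,\gamma_s$. This gives indices $u\ge s+m/\lambda$ and $v\le s-m'/\lambda$ with
$$d(b,\gamma_u)\le C\log(m+2),\qquad d(\gamma_v,a)\le C\log(m'+2).$$
Since $d(a,b)\le2\Delta$,
$$\frac{m+m'}{\lambda^2}-\lambda\le d(\gamma_v,\gamma_u)\le2\Delta+2C\log(m+m'+2).$$
So $m+m'$ is bounded in terms of $\delta$ and $\lambda$. The points $r^-,r^+$ now show that $\gamma_s$ is $\kappa_0$-sandwiched by $R$, for some $\kappa_0=\kappa_0(\delta,\lambda)$.

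For the converse, let $p_s\le q_s$ be the parameters of points of $R$ sandwiching $\gamma_s$. We may take $p_0=q_0=0$ and $p_n=q_n=\ell$. With $L=2\kappa_0+\lambda$ we have $q_{s+1}\le p_s+L$. So both sequences increase by at most $L$ in each step.

Given a parameter $\tau$, let $s$ be the last index with $q_s\le\tau$, and let $t\ge s$ be the first index with $p_t\ge\tau$. Then $\tau-q_s\le L$ and $p_t-\tau\le L$. Thus $\gamma_s,\gamma_t$ sandwich $R(\tau)$ with constant $\kappa=\kappa_0+L$. ∎

We can sample a geodesic at unit spacing through any prescribed point and add its endpoints. The result is a $2$-quasi-geodesic. So A(1) applies, with a uniform constant, to images of geodesics under a quasi-isometric embedding.

**Proof of A(2).** Let $f:X\to Y$ be a quasi-isometric embedding, where only $Y$ is assumed $\delta$-hyperbolic. Each of (T1)–(T3) has the form $U\subseteq B^+_\delta(V)\cup B^-_\delta(W)$, where $V$ starts or ends at $U(0)$. Take sides $U,V,W$ of a triangle in $X$ in one of these three arrangements. Let $U',V',W'$ be geodesics in $Y$ between the images of their endpoints.

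Let $v\in U$. By A(1), $f(v)$ is $\kappa$-sandwiched by points $r^-,r^+$ of $U'$. Also $V'\subseteq B^+_\kappa(f(V))$ and $W'\subseteq B^-_\kappa(f(W))$.

If $r^+\in B^-_\delta(W')$, then $f(v)\in B^-_{2\kappa+\delta}(f(W))$. Otherwise $r^+\in B^+_\delta(V')$. Since $r^-$ precedes $r^+$, Lemma 2 gives $r^-\in B^+_{3\delta+1}(V')$, so $f(v)\in B^+_{2\kappa+3\delta+1}(f(V))$. Pulling these bounds back along $f$ shows that $X$ is hyperbolic.

The statement on semigroups follows because the identity map between the Cayley digraphs for two finite generating sets is bi-Lipschitz. ∎

## 5. The boundary: proof of B(1)

Call infinite sequences $\alpha,\beta$ *parallel* if there is $M$ such that, for every $n$, all but finitely many $\alpha_s$ lie in
$$B^+_M(\{\beta_j:j\ge n\})\cap B^-_M(\{\beta_j:j\ge n\}),$$
and the same holds with $\alpha,\beta$ exchanged. Parallel sequences can be substituted for each other on either side of $\le$. As $\le$ is reflexive, they satisfy $\alpha\le\beta\le\alpha$.

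**Lemma 6.** Let $\alpha,\beta$ be quasi-rays.

(a) If $o$ reaches $\alpha_0$, then $o,\alpha_0,\alpha_1,\dots$ is a quasi-ray.

(b) If $\alpha_0=\beta_0=o$ and $\sup_{i,j}(\alpha_i|\beta_j)=\infty$, then $\alpha,\beta$ are parallel.

(c) If $\alpha\le\beta$, then $\alpha,\beta$ are parallel.

*Proof.* Let $\lambda$ be a common quasi-geodesic constant, and take $\kappa$ from A(1).

(a) Apply Lemma 3(a) to a triangle $(o,\alpha_0,\alpha_n)$. Then $|b|\le|\alpha_0|+2\Delta$. By A(1), $b$ is sandwiched by some $\alpha_s,\alpha_t$ with $s\le t$. So $|\alpha_t|\le|\alpha_0|+2\Delta+\kappa$. As $\alpha$ is a quasi-ray, this forces $t\le t_0$ for some $t_0$ independent of $n$. Passing through $\alpha_s$, $b$ and $r^+$ gives
$$d(\alpha_0,\alpha_n)\le\lambda t_0+\kappa+\Delta+|\alpha_n|.$$
This is the required linear lower bound on $|\alpha_n|$.

(b) Let $s$ be so large that $|\alpha_s|\ge\kappa+\delta$. Choose $i,j$ with $(\alpha_i|\beta_j)>\lambda s+\kappa+\delta$. Then $i\ge s$. Put $P=P_{\alpha_i}$ and $Q=P_{\beta_j}$. By A(1), $\alpha_s$ is sandwiched by points $P(p),P(q)$, where
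$$|\alpha_s|-\kappa\le p\le q\le\lambda s+\kappa.$$
By (1), both $d(Q(p-\delta),\alpha_s)$ and $d(\alpha_s,Q(q+\delta))$ are at most $K+\kappa$.

Each point $Q(t)$ is sandwiched by two terms of $\beta$. The first index, and therefore also the second, is at least $(t-\kappa)/\lambda$. Hence $\alpha_s\in B^+_{K+2\kappa}(\beta_u)\cap B^-_{K+2\kappa}(\beta_v)$ for some $u,v\ge(|\alpha_s|-2\kappa-\delta)/\lambda$. These indices tend to infinity with $s$. The product is symmetric, so the same holds with $\alpha,\beta$ exchanged.

(c) Delete initial terms of $\beta$ so that $o=\alpha_0$ reaches its first term, and then prefix $o$, using (a). By (G1), $(\alpha_i|\beta_j)\ge|\beta_j|-d(\alpha_i,\beta_j)-\delta$. This is unbounded, so (b) applies. ∎

**Lemma 7.** Let $\alpha$ be a quasi-ray and $\beta$ a quasi-anti-ray with $\alpha\le\beta$. Then there is $M'$ such that all but finitely many $\beta_s$ lie in $B^+_{M'}(\alpha)$.

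*Proof.* Let $M$ be an integer such that $d(\alpha_i,\beta_j)\le M$ for arbitrarily large $i,j$. Fix a geodesic $R:\alpha_0\to\beta_0$, of length $\ell$. Let $s$ be so large that $d(\beta_s,\beta_0)>\ell+\delta+\kappa$. Choose $i$ and $j\ge s$ with $d(\alpha_i,\beta_j)\le M$, and take geodesics
$$V:\alpha_0\to\alpha_i,\qquad U:\alpha_0\to\beta_j,\qquad Q:\beta_j\to\beta_0 .$$
Lemma 2 gives $U\subseteq B^+_{M+2\delta+1}(V)$, and A(1) gives $V\subseteq B^+_\kappa(\alpha)$.

Let $r^-,r^+\in Q$ sandwich $\beta_s$. Then $d(r^-,\beta_0)\ge d(r^+,\beta_0)>\ell+\delta$, so $r^-\notin B^-_\delta(R)$. By (T3), $r^-\in B^+_\delta(U)$. Thus $M'=M+2\kappa+3\delta+1$ works. ∎

**Transitivity.** Suppose $\alpha\le\beta\le\xi$. If $\beta$ has the same type as $\alpha$ or $\xi$, then $\alpha\le\xi$ by Lemma 6(c) or its dual.

Up to duality, the remaining case is that $\alpha,\xi$ are quasi-rays and $\beta$ is a quasi-anti-ray. Lemma 7 gives indices $i_n$ and $k_n\to\infty$ with $d(\alpha_{i_n},\xi_{k_n})$ bounded. Since $d(\alpha_0,\xi_{k_n})\to\infty$, also $i_n\to\infty$. Thus $\alpha\le\xi$.

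Lemma 6(c) and its dual also show that $\partial^+X$ and $\partial^-X$ are antichains.

**Invariance.** Let $f:X\to Y$ be a quasi-isometry with quasi-inverse $g$. By A(2), $Y$ is hyperbolic. The map $f$ sends quasi-rays to quasi-rays, because $d(y,f\alpha_i)\ge d(fgy,f\alpha_i)-\lambda\to\infty$. Dually, it preserves quasi-anti-rays, and it clearly preserves $\le$. The same holds for $g$. The maps $gf$ and $fg$ move points a bounded distance in both directions. So the induced boundary maps are mutually inverse.

**Comparison with [H2].** Hamann uses quasi-geodesic paths. Sampling them at unit length, or conversely joining consecutive terms of a sequence by geodesics, passes between his rays and anti-rays and ours. His relation asks for an $M$ such that, for all $x$ and $r$, some path of length at most $M$ from $\alpha$ to $\beta$ avoids $B_r^+(x)\cup B_r^-(x)$.

Under (B1) and (B2), every in-ball or out-ball contains only finitely many terms of $\alpha$ and $\beta$. A path $\alpha_i\to\beta_j$ of length at most $M$ that meets $B_r^+(x)\cup B_r^-(x)$ has $\beta_j\in B^+_{r+M}(x)$ or $\alpha_i\in B^-_{r+M}(x)$. So our relation implies his.

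If ours fails, then for each $M$ the pairs with $d(\alpha_i,\beta_j)\le M$ have $\min\{i,j\}$ bounded. There are therefore only finitely many such pairs. The corresponding $\alpha_i$ lie in a single in-ball or out-ball around $\alpha_0$, so his relation fails too. ∎

## 6. Proof of B(2)–(4)

### The pseudo-semimetric

With Lemma 3(b) available, we can follow the construction of [H2, §8]. Put $h_O(v)=\min\{d(O,v),d(v,O)\}$. If $x$ reaches $y$, let $\rho_O(x,y)$ be the infimum of $h_O$ over all points on geodesics from $x$ to $y$. Otherwise put $\rho_O(x,y)=-\infty$. Represent points of $X$ by constant sequences, and for $\eta,\mu\in X\cup\partial X$ put
$$\rho_O(\eta,\mu)=\inf_{\alpha\in\eta,\ \beta\in\mu}\ \liminf_{i,j\to\infty}\rho_O(\alpha_i,\beta_j).$$
We have
$$\rho_O(\eta,\mu)\ge\min\{\rho_O(\eta,\omega),\rho_O(\omega,\mu)\}-\Delta.\tag{2}$$
For points of $X$ this follows from Lemma 3(b). In general, fix one representative of $\omega$ and take lower limits.

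Let $d_O(\eta,\mu)$ be the infimum of $\sum_i e^{-\varepsilon\rho_O(\eta_i,\eta_{i+1})}$ over finite chains from $\eta$ to $\mu$, allowing the empty chain when $\eta=\mu$. This is a pseudo-semimetric. By (2) and Lemma 4, it is *visual*:
$$\tfrac12e^{-\varepsilon\rho_O(\eta,\mu)}\le d_O(\eta,\mu)\le e^{-\varepsilon\rho_O(\eta,\mu)}\qquad(\eta\ne\mu).\tag{3}$$

Let $f:X\to Y$ be a quasi-isometry with quasi-inverse $g$. Suppose that $x',y'\in Y$ lie within $\lambda$ of $fx,fy$ respectively, in both directions. Then $x$ reaches $y$ if and only if $x'$ reaches $y'$. For a sampled geodesic $R:x\to y$, the sequence $x',f(R),y'$ is a quasi-geodesic with a uniform constant. By A(1), the infima of $h_{f(O)}$ on $f(R)$ and on any geodesic $x'\to y'$ differ by a bounded amount. So there is a constant $c$ with
$$\rho_O(x,y)/\lambda-c\le\rho_{f(O)}(x',y')\le\lambda\rho_O(x,y)+c .$$
Apply this to representatives in $X$ and their images under $f$, and to representatives in $Y$ and their images under $g$. The same inequalities follow for boundary points. By (3), the boundary map is bi-Hölder. This proves B(2). ∎

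*Remark.* Hamann takes a supremum over representatives in place of our infimum. Under (B1) and (B2), with $O$ finite, the two versions differ by at most $4\Delta$. Indeed, $h_O$ then tends to infinity along every representative. So $\rho_O$ is large on far short connections between equivalent representatives, and by A(1) also on far segments of one representative. Changing either representative thus costs two applications of (2).

### Ends

In a digraph, rays and anti-rays are one-way infinite directed paths without repeated vertices. Write $R\preccurlyeq Q$ if there are infinitely many disjoint directed paths from $R$ to $Q$. Equivalently, no finite set meets all paths from $R$ to $Q$. This is a quasi-order [Z, Proposition 2.2], and its classes are the *ends*.

Assume that out-degrees are finite. Then out-balls are finite, so geodesic rays are quasi-rays. Suppose that $o$ reaches infinitely many vertices $y_i$. König's lemma gives a *limit ray*: a geodesic ray $Q$ from $o$, each initial segment of which lies on infinitely many $P_{y_i}$.

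If $\alpha$ is a quasi-ray from $o$ and $Q$ is a limit ray of its terms, then the products $(\alpha_i|Q(n))$ are unbounded, by (G1). By Lemma 6(b), $Q$ represents the same boundary point as $\alpha$.

Suppose that geodesic rays or anti-rays satisfy $R\le Q$. A path of length at most $M$ that meets a finite set $F$ ends in the finite set $B^+_M(F)$. Hence some path from $R$ to $Q$ avoids $F$, and $R\preccurlyeq Q$. So the map to ends is well defined and preserves order.

For surjectivity, let $R=x_0x_1\dots$ be any ray. Put $o=x_0$, and let $Q$ be a limit ray of the $x_i$. The parts of the geodesics $P_{x_i}$ after $Q(n)$ have heights at least $n$, so $Q\preccurlyeq R$.

Every $x_k$ reaches $Q$. To see this, choose $l\ge k$ such that $P_{x_l}$ contains $Q[0,|x_k|+3\Delta]$. Apply Lemma 3(a) to a triangle $(o,x_k,x_l)$ with third side $P_{x_l}$. Then $x_k$ reaches $r^+$, and $|r^+|\le|x_k|+3\Delta$, so $r^+\in Q$.

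Suppose a finite set $F$ meets all paths from $R$ to $Q$. We may assume that $o$ reaches every vertex of $F$. Some vertex of $F$ reaches $Q$ and is reached by infinitely many $x_k$, hence by all of them. So there is $n_0$ such that every $x_k$ reaches every $Q(n)$ with $n\ge n_0$.

Choose $n\ge n_0$ with $n>\max_{v\in F}|v|+2\delta+1$, and choose $k$ with $Q(n)\in P_{x_k}$. Let $V$ be the part of $P_{x_k}$ from $Q(n)$ to $x_k$, and let $W$ be a geodesic from $x_k$ to $Q(n)$. The dual of Lemma 2, with $M=0$, gives $W\subseteq B^-_{2\delta+1}(V)$. So all heights on $W$ are at least $n-2\delta-1$, and $W$ avoids $F$. This contradiction gives $R\preccurlyeq Q$.

Together with the dual argument, this proves B(3). ∎

### The metric

Let $o$ be a root. For $\eta,\mu\in\partial^+X$ put
$$(\eta|\mu)=\inf_{\alpha,\beta}\ \liminf_{i,j\to\infty}(\alpha_i|\beta_j),$$
where the infimum is over quasi-rays $\alpha\in\eta$ and $\beta\in\mu$. This product is symmetric and inherits (G2). By Lemma 6(a) and (b), it is finite when $\eta\ne\mu$. The chain construction and Lemma 4 therefore give a metric $D_o$ with
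$$\tfrac12e^{-\varepsilon(\eta|\mu)}\le D_o(\eta,\mu)\le e^{-\varepsilon(\eta|\mu)}\qquad(\eta\ne\mu).$$

For a quasi-ray $\alpha$, the series $\sum_t e^{-\varepsilon(\alpha_t|\alpha_{t+1})}$ converges, by (G1) and Lemma 6(a). So (G3) gives $(\alpha_i|\alpha_j)\to\infty$. By (G1) and (G2), it follows that $(\alpha_i|\alpha'_j)\to\infty$ for equivalent quasi-rays $\alpha,\alpha'$. Consequently, any pair of representing quasi-rays computes $(\eta|\mu)$ up to $2\Delta$.

Let $f:X\to Y$ be a quasi-isometry. Then $f(o)$ is a root of $Y$. Any two roots reach each other, so we may redefine $f(o)$ to be any prescribed root of $Y$. The map remains a quasi-isometry, say with constant $\lambda$, and its boundary map is unchanged.

Suppose $(y|z)>\delta+1$. Take the integer $k\in[(y|z)-1,(y|z))$, so that $d(P_y(k-\delta),P_z(k))\le K$. By A(1), there is $i$ with $d(P_{fy}(i),fP_y(k-\delta))\le\kappa$. There are also $p\le j$ such that $P_{fz}(p),P_{fz}(j)$ sandwich $fP_z(k)$. Thus
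$$j\ge p\ge k/\lambda-\lambda-\kappa,\qquad d(P_{fy}(i),P_{fz}(j))\le2\kappa+\lambda K+\lambda .$$
By (G1), $(fy|fz)\ge(y|z)/\lambda-c$ for a constant $c$. After enlarging $c$, this holds for all $y,z$. Hence the boundary map is Hölder, and the same argument applies to a quasi-inverse. Taking $f$ to be the identity covers changes of root.

Finally, suppose that out-degrees are finite. The geodesic rays from $o$ form a compact space under pointwise convergence. This space maps onto $\partial^+X$, by Lemma 6(a) and the limit ray construction. Rays that agree up to time $n$ have boundary product at least $n$ minus a constant, so the map is continuous. Thus $\partial^+X$ is compact, which proves B(4). ∎

## 7. Semigroups

**Proof of Theorem C.** A finite semigroup has empty boundary. So assume that $S$ is infinite and $\partial S$ is finite. Some generator reaches infinitely many vertices, so $\partial^+S\ne\emptyset$.

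By left cancellativity, left multiplication by $s\in S$ preserves distances. As out-balls are finite, it maps quasi-rays to quasi-rays. It thus induces an injection of the finite set $\partial^+S$ into itself, which must be a bijection. Every quasi-ray is therefore equivalent to one inside $sS$. This gives:

$(*)$ Every vertex reaches all but finitely many terms of every quasi-ray.

Assume $|\partial S|\ge2$. We claim that there are a geodesic ray $Q$ and a vertex $v$ reached by every $Q(i)$.

If there is a quasi-anti-ray $\beta$, some generator $o$ reaches infinitely many of its terms. Take a limit ray $Q$ of these terms, and $v=\beta_0$.

Otherwise $|\partial^+S|\ge2$. By $(*)$, Lemma 6(a) and the limit ray construction, there are inequivalent geodesic rays $Q,Q'$ from a common vertex $o$. By Lemma 6(b), $N=\sup_{i,j}(Q(i)|Q'(j))$ is finite. By $(*)$, each $Q(i)$ reaches some $Q'(j)$. Apply Lemma 3(a) to a triangle $(o,Q(i),Q'(j))$ with sides $P_{Q(i)}$ and $P_{Q'(j)}$. By (G1), $|w|\le N+\Delta+\delta$. So $Q(i)$ reaches the point $b$, which lies in the finite ball $B^+_{N+2\Delta+\delta}(o)$. One vertex $v$ of this ball is reached by infinitely many $Q(i)$, hence by all. This proves the claim.

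By $(*)$, $v$ also reaches a tail of $Q$. Hence $ve=v$ for some $e\in S$. Cancelling $v$ in $vet=vt$ shows that $et=t$ for all $t$, so $e$ reaches every vertex. For large $i$ write $Q(i)=vq_i$. The $q_i$ form a geodesic ray, and each reaches $e$ because $vq_i$ reaches $ve$. By $(*)$, every vertex reaches $e$. So the Cayley digraph is strongly connected, and $sS=S$ for all $s$.

A left cancellative semigroup with this property is isomorphic to $G\times E$, with $G$ a group and $E$ a right zero semigroup [CP, Theorem 1.27]. Both factors are finitely generated, so $E$ is finite. Let $A\ni1$ be a finite symmetric generating set of $G$. With respect to the generating set $A\times E$, the projection $S\to G$ is a quasi-isometry.

By Theorems A and B, $G$ is an infinite Gromov hyperbolic group with finite Gromov boundary. Such a group is virtually cyclic and has exactly two boundary points [KB, Theorem 2.28]. Hence $|\partial S|=2$. ∎

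**Proof of Theorem D.** The rule $abc\to b$ shortens words and has no overlaps. So each element has a unique *normal form* with no factor $abc$, and this is its unique shortest representative.

Right multiplication by $a$ or $b$ appends that letter to the normal form. Right multiplication by $c$ appends $c$, except that it sends $wab$ to $wb$. All three maps are injective, so the monoid is right cancellative. Reversing words and exchanging $a$ with $c$ is an anti-automorphism, so it is also left cancellative. It follows that the geodesics are exactly the paths labelled by normal forms.

Consider a triangle, which we may translate to start at $1$. Let $u,v$ be the labels of $P,Q$. If $uv$ is a normal form, then $R=PQ$. Otherwise
$$uv=u'a^kbc^kv',$$
where the junction of $u$ and $v$ is next to the displayed $b$, and $k\ge1$ is maximal. Then $u'bv'$ is a normal form and labels $R$. So $R\subseteq P\cup Q$. The only vertices of $P\cup Q$ off $R$ are $u'a^i\in P$ and $u'a^ib\in Q$, for $1\le i\le k$. The edges $u'a^i\to u'a^ib$ give (T2) and (T3) with $\delta=1$.

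The sequence $(a^i)$ is a geodesic ray, and $(a^ib)$ is a geodesic anti-ray with edges labelled $c$. Clearly $(a^i)\le(a^ib)$. The defining relation preserves the number of letters $b$, so no $a^ib$ reaches any $a^j$. The two boundary points are therefore distinct.

The geodesic from $a^i$ to $a^jb$ is labelled $a^{j-i}b$ or $bc^{i-j}$. For $i,j\ge1$, its vertices have distance at least $\min\{i,j\}$ from $1$ and do not reach $1$. With base $\{1\}$, Hamann's function $\rho$ is thus infinite on this ordered pair of boundary points, and their distance is zero. ∎

**An example outside the earlier theory.** The monoid $\langle a,b\mid ab=b\rangle$ is left cancellative, with normal forms $b^ma^n$. In any triangle, $R\subseteq P\cup Q$ and $Q\subseteq P\cup R$, and each vertex of $P$ off $R$ has a $b$-edge into $Q$. So the monoid is $1$-hyperbolic.

The ray $(a^n)$ lies in $B^-_1(b)$. Hence (B2) fails, and the relation used in [H2] is not even reflexive. Theorem B still applies. The forward boundary is a convergent sequence together with its limit: the points $b^ma^\infty$ converge to $b^\infty$.
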